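\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}

\title{Universal classes for all reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every reductive group $G$, in every positive characteristic $p$, has universal classes in $H^{2d}(G,\Gamma^d(\g^{(1)}))$, where $\g$ is the Lie algebra of $G$. For $GL_n$ this is a theorem of Touz\'e, of which we obtain a short proof without polynomial functors. The classes also exist for parabolic subgroups of split reductive groups, and for all smooth affine groups of dimension less than $p$ which lift modulo $p^2$. They may fail to exist for liftable groups of dimension $p+1$.
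\end{abstract}
\maketitle
\sloppy

Let $\kk$ be a field of characteristic $p>0$. The finite generation of the cohomology algebras of reductive groups \cite{TvdK} rests on classes
$c[d]\in H^{2d}(GL_n,\Gamma^d(\gl_n^{(1)}))$
which lift the cup powers of a nonzero class $c[1]$. Van der Kallen \cite{VdK} found them for $n=2$, and Touz\'e \cite[Thm 0.1]{T1} for all $n$. Their divided power relations were proved in \cite{TvdK}, and another construction was given in \cite{T2}. The survey \cite{T3} also mentions analogues in the other classical types. The constructions for general $n$ go through strict polynomial functors, as does that of the earlier classes of Friedlander and Suslin \cite{FS}.

We ask which algebraic groups $G$ have such classes with coefficients in \emph{their own} Lie algebra $\g$. There is a natural normalization: the Frobenius kernel $G_1$ always carries a tautological class $\tau\in H^2(G_1,\g^{(1)})$, recalled in section \ref{subsec-taut}.

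\begin{Definition}\label{def-system}
A \emph{system of universal classes} for $G$ is a family of classes $c[d]\in H^{2d}(G,\Gamma^d(\g^{(1)}))$, $d\ge1$, such that:
\begin{enumerate}
\item the restriction of $c[1]$ to $G_1$ is $\tau$;
\item $\Delta_{i,j\,*}\,c[i+j]=c[i]\cup c[j]$ for all $i,j\ge1$, where $\Delta_{i,j}$ is the inclusion $\Gamma^{i+j}\to\Gamma^i\otimes\Gamma^j$.
\end{enumerate}
\end{Definition}

By induction, (2) implies that $\Gamma^d\to\otimes^d$ sends $c[d]$ to $c[1]^{\cup d}$.

Restriction along an embedding $G\subset GL_n$ only gives classes with coefficients in $\Gamma^d(\gl_n^{(1)})$. One can project them if $\g$ has a $G$-stable complement in $\gl_n$. But such a complement forces all centralizers in $G$ to be smooth, so it does not exist for a reductive group in bad characteristic, see \cite{Herpel}. Our main result has no restriction on the type or on the characteristic.

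\begin{Theorem}\label{thm-main}
Let $G$ be a smooth affine algebraic group over a field $\kk$ of characteristic $p>0$. Assume one of the following.
\begin{itemize}
\item[(a)] The identity component $G^0$ is reductive.
\item[(b)] $G$ is a closed subgroup of a split connected reductive group $H$, and contains the unipotent radical of a Borel subgroup of $H$.
\end{itemize}
Then $G$ has a system of universal classes. If $G^0$ is not a torus, all the classes $c[d]$ restrict nontrivially to $G_1$.
\end{Theorem}

For $G=GL_n$ this contains \cite[Thm 0.1]{T1}. It also extends \cite[Thm 1.2]{FS} as follows.

\begin{Corollary}\label{cor-FS}
Let $G$ be as in theorem \ref{thm-main}, and write $\tau=\sum y_i\otimes x_i^{(1)}$ with $y_i\in H^2(G_1,\kk)$ and $x_i\in\g$. For all $r\ge1$ there is a class
$$e_r\in H^{2p^{r-1}}(G,\g^{(r)})$$
whose restriction to $G_1$ is $\sum y_i^{p^{r-1}}\otimes x_i^{(r)}$.
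\end{Corollary}

The class $c[1]$ exists as soon as $G$ lifts to the ring $W_2(\kk)$ of Witt vectors of length two, and one may hope that the other classes then exist too. The next two theorems show that this is true in small dimension and false in general.

\begin{Theorem}\label{thm-small}
Let $\kk$ be perfect, and let $G$ be the reduction of a smooth affine group scheme over $W_2(\kk)$. There are classes $c[1],\dots,c[p-1]$ satisfying the conditions of definition \ref{def-system} for $i+j<p$. If $\dim G<p$, then $G$ has a system of universal classes.
\end{Theorem}

\begin{Theorem}\label{thm-counter}
Let $\kk$ be algebraically closed, of any characteristic $p>0$.
\begin{enumerate}
\item There is a smooth affine group $G$ of dimension $p+1$ which lifts to $W_2(\kk)$, and for which no class $c[1]$ restricting to $\tau$ has its $p$-th cup power in the image of $H^{2p}(G,\Gamma^p(\g^{(1)}))$. In dimension $p+2$ there is such a group which is connected and lifts to $\mathbb Z$.
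\item There is a smooth connected affine group of dimension $3$ for which $\tau$ does not extend to a class $c[1]$.
\item Let $SL_2\to GL_{p+1}$ be the $p$-th symmetric power representation. For any system of universal classes of $GL_{p+1}$, the pullback of $c[p]$ is not in the image of $H^{2p}(SL_2,\Gamma^p(\mathfrak{sl}_2^{(1)}))$.
\end{enumerate}
\end{Theorem}

Thus in theorem \ref{thm-small} the lifting hypothesis cannot be dropped, the range $d<p$ is optimal, and the bound on the dimension is within one of the optimal bound. We do not settle the case $\dim G=p$. By (3), no choice of the classes of theorem \ref{thm-main} is natural for all homomorphisms of Chevalley groups over $\mathbb Z$.

The proof of theorem \ref{thm-main} has two parts. In section \ref{sec-reduction} we use the Steinberg module to transfer cohomology classes, together with their cup products, from the semidirect product $G_1\rtimes G$ to $G$. This reduces theorem \ref{thm-main} to theorem \ref{thm-semidirect}, which provides the classes on $G_1\rtimes G$ for every $G$. We build the required resolution in section \ref{sec-resolution}, and read off the classes in section \ref{sec-proof}. Theorems \ref{thm-small} and \ref{thm-counter} are proved in section \ref{sec-lift}.

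Both parts draw on earlier ideas. The transfer is a variant of the Frobenius contraction of Gros and Kaneda, in the form found by Donkin \cite{GK}. The Koszul algebra of section \ref{sec-resolution} is used, for nilradicals of parabolic subalgebras, in the equivariant formality theorems of Arkhipov, Bezrukavnikov and Ginzburg \cite{ABG} (for quantum groups) and of Achar and Riche \cite{AR} (for $p$ above the Coxeter number), where Steinberg modules also appear. The operators on our resolution are versions of those of Eisenbud \cite{Eisenbud}; compare \cite{FN}. The closest strategy is that of Petrov \cite{P2}, who decomposes the de Rham complex of $BG$, for $G$ reductive, by first pulling it back along Frobenius and then applying a Frobenius splitting of $BG$. That is a statement about complexes, whereas condition (2) above requires control of products. Theorems \ref{thm-small} and \ref{thm-counter}(1) are parallel to the results of Deligne and Illusie \cite{DI} and of Petrov \cite{P1} on liftable varieties. None of these results is used in our proofs.

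\tableofcontents

\section{Reduction to the cohomology of a semidirect product}\label{sec-reduction}

Groups are affine group schemes of finite type over $\kk$, and modules are rational. We write $\Gamma^dM$ for the symmetric tensors in $M^{\otimes d}$. Given a group $G$, we put
$$V:=\g^{(1)}\;.$$
This is a $G$-module on which $G_1$ acts trivially.

\subsection{The tautological class}\label{subsec-taut}

Let $\UU$ be the enveloping algebra of $\g$ and let $\uu$ be its restricted enveloping algebra. We denote augmentations by $\epsilon$, and their kernels by a subscript $+$. A $G_1$-module is the same as a $\uu$-module \cite[I.9.6]{Jantzen}. The formula
$$\zeta(x^{(1)})=x^p-x^{[p]}$$
defines a $G$-equivariant linear map $\zeta$ from $V$ to the centre of $\UU$. By the Poincar\'e--Birkhoff--Witt theorem, it makes $\UU$ a free module over the symmetric algebra $S(V)$. We have $\uu=\UU/I$ with $I=\zeta(V)\UU$.

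Freeness gives $I/I\UU_+=S(V)_+\otimes_{S(V)}\kk=V$. So the left $\uu$-module $E:=\UU_+/I\UU_+$ fits into an exact sequence
\begin{equation}\label{eq-tau}
0\to V\xrightarrow{\;\zeta\;}E\to\uu\xrightarrow{\;\epsilon\;}\kk\to0\;.
\end{equation}

\begin{Definition}
The \emph{tautological class} $\tau\in H^2(G_1,V)=H^2(G_1,\kk)\otimes V$ is the class of the extension \eqref{eq-tau}.
\end{Definition}

This class goes back to Hochschild \cite{Hochschild}, and it is natural in $G$. For $G=\alpha_p$, the middle map of \eqref{eq-tau} is multiplication by $x$ on $\kk[x]/(x^p)$. The corresponding class $y\in H^2(\alpha_p,\kk)$ is the periodicity class, and it is not nilpotent.

\begin{Lemma}\label{lm-restriction}
Let $c[1]\in H^2(G,V)$ restrict to $\tau=\sum y_i\otimes x_i^{(1)}$, and let $c\in H^{2d}(G,\Gamma^dV)$ map to $c[1]^{\cup d}$. Let $\alpha_p\to G$ be a homomorphism with tangent vector $x\in\g$.
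\begin{enumerate}
\item The pullback of $c$ to $\alpha_p$ is $y^d\otimes(x^{(1)})^{\otimes d}$.
\item Let $d=p^{r-1}$, and let $e_r$ be the image of $c$ under the natural map $\Gamma^dV\to V^{(r-1)}=\g^{(r)}$. Then $e_r$ restricts to $\sum y_i^d\otimes x_i^{(r)}$ on $G_1$, and to $y^d\otimes x^{(r)}$ on $\alpha_p$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $A$ be the commutative ring $H^{\mathrm{even}}(G_1,\kk)$. The map $A\otimes\Gamma^dV\to A\otimes V^{\otimes d}$ is injective, so $c$ restricts to the $d$-th tensor power of $\tau$ over $A$. The map in (2) is dual to the $d$-th power map on linear forms. It sends $v^{\otimes d}$ to $v^{(r-1)}$ after any extension of scalars, in particular over $A$. Finally, $\tau$ pulls back to $y\otimes x^{(1)}$ by naturality.
\end{proof}

\subsection{Frobenius contraction and cup products}

Let $\hG=G_1\rtimes G$, where $G$ acts on $G_1$ by conjugation. There are two split surjections
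$$\pi,\mu:\hG\to G\,,\qquad \pi(n,g)=g\,,\quad\mu(n,g)=ng\;.$$
We identify $G_1$ with $\ker\pi$, so that $\mu$ restricts to the inclusion $G_1\subset G$. The kernel $N$ of $\mu$ consists of the pairs $(n^{-1},n)$, and $\pi$ maps it isomorphically onto $G_1$.

\begin{Definition}
A $G$-module $Q$ is \emph{contracting} if it is injective as a $G_1$-module and $Q^{G_1}$ is the trivial one-dimensional $G$-module.
\end{Definition}

\begin{Proposition}\label{prop-contraction}
Assume that $G$ has a contracting module. Then there are maps
$$\Phi:H^*(\hG,\mu^*M)\to H^*(G,M)\;,$$
natural in the $G$-module $M$, which preserve cup products and commute with restriction to $G_1$.
\end{Proposition}
\begin{proof}
Let $Q$ be contracting, and let $q_0$ span $Q^{G_1}$. For a $\hG$-module $L$ we put
$$\Phi(L):=(\pi^*Q\otimes L)^N\;.$$
This is a module over $\hG/N$, which we identify with $G$ by means of $\mu$. The $N$-module $\pi^*Q$ is injective, hence so is $\pi^*Q\otimes L$ \cite[I.3.10]{Jantzen}. Therefore $\Phi$ is an exact functor. Since $N$ acts trivially on $\mu^*M$, we have natural identifications
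\begin{equation}\label{eq-linear}
\Phi(L\otimes\mu^*M)=\Phi(L)\otimes M\,,\qquad\Phi(\mu^*M)=q_0\otimes M=M\;.
\end{equation}
Applying $\Phi$ to Yoneda extensions of $\kk$ by $\mu^*M$ defines the required natural map.

The cup product of $\beta\in H^*(\hG,\mu^*M)$ and $\beta'\in H^*(\hG,\mu^*M')$ is the Yoneda composite of $\beta\otimes\mu^*M'$ with $\beta'$. An exact functor preserves Yoneda composites, and $\Phi(\beta\otimes\mu^*M')=\Phi(\beta)\otimes M'$ by \eqref{eq-linear}. Hence $\Phi(\beta\cup\beta')=\Phi(\beta)\cup\Phi(\beta')$.

Choose a linear form $\ell$ on $Q$ with $\ell(q_0)=1$. The subgroup $G_1=\ker\pi$ acts trivially on $\pi^*Q$, so $\ell\otimes\Id:\Phi(L)\to L$ is a map of $G_1$-modules. It is natural in $L$, and it is the identity when $L=\mu^*M$. Applied to an extension representing $\beta$, it gives a morphism of extensions of $G_1$-modules which is the identity at both ends. Thus $\Phi(\beta)$ and $\beta$ have the same restriction to $G_1$.
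\end{proof}

We shall use the following facts about the Steinberg module of a split simply connected semisimple group, with maximal unipotent subgroup $U$ \cite[II.3.18, II.3.19, II.10.2]{Jantzen}. It is the induced module of highest weight $(p-1)\rho$, it is simple and self-dual, it has dimension $p^{\dim U}$, and it is simple and injective over the Frobenius kernel.

\begin{Proposition}\label{prop-existence}
Under either hypothesis of theorem \ref{thm-main}, the group $G$ has a contracting module.
\end{Proposition}
\begin{proof}
We begin with (b), so that $U\subset G\subset H$. Choose a central extension $H'\to H$ by a split torus, such that the derived group $H^{sc}$ of $H'$ is simply connected. The preimage $G'$ of $G$ is smooth, and contains a maximal unipotent subgroup of $H'$, which we still call $U$.

Extend the weight $(p-1)\rho$ to a maximal torus of $H'$. The simple $H'$-module $\St$ with this highest weight restricts to the Steinberg module of $H^{sc}$. It is injective over $H'_1$, because $H'_1/H^{sc}_1$ is diagonalizable. So it is injective over the subgroups $G'_1$ and $U_1$ of this finite group scheme. By dimension it is free of rank one over $U_1$, and $\St^{U_1}$ is a line.

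Let $S$ be the $G'_1$-submodule generated by this line. As $U_1$ is unipotent, $S$ is contained in every nonzero $G'_1$-submodule of $\St$, and this remains true over $\overline{\kk}$. So $S_{\overline{\kk}}$ is stable under $G'(\overline{\kk})$, and $S$ is a $G'$-submodule since $G'$ is smooth. Put
$$Q:=\Hom_\kk(S,\St)\;.$$
The centre of $H'$ acts trivially on $Q$, which is therefore a $G$-module. It is injective over $G'_1$, hence over the quotient $G_1$ of $G'_1$. A $G'_1$-map $S\to\St$ preserves the line $\St^{U_1}$, so it is a multiple of the inclusion. Thus $Q$ is contracting. When $G=H$, we have $Q=\End_\kk(\St)$.

For (a), we describe $\End_\kk(\St)$ without making any choice. Let $\mathcal B$ be the variety of Borel subgroups of $G^0$. Let $Z\subset\mathcal B\times\mathcal B$ be the reduced complement of the open set of opposite pairs. It is a divisor, and it is geometrically reduced since $G^0$ splits over a separable extension of $\kk$. The smooth group $G$ acts by conjugation and preserves $Z$. So it acts on the space of rational functions
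$$Q:=H^0\big(\mathcal B\times\mathcal B,\mathcal O((p-1)Z)\big)\;,$$
and it fixes the function $1$.

To prove that $Q$ is contracting, we may now assume that $\kk$ is algebraically closed and $G$ is connected. The divisor $Z$ meets each fibre of either projection in the sum of the Schubert divisors. Hence $\mathcal O(Z)\simeq\mathcal L(\rho)\boxtimes\mathcal L(\rho)$, equivariantly for the simply connected cover of the adjoint group of $G$. For this cover we get an isomorphism $Q\simeq\St\otimes\St\simeq\End_\kk(\St)$. On both sides the actions factor through the adjoint group, so this is an isomorphism of $G$-modules. We conclude by (b).
\end{proof}

\subsection{Proof of theorem \ref{thm-main} assuming theorem \ref{thm-semidirect}}

The $\hG$-modules $\mu^*V$ and $\pi^*V$ are equal, and we denote them by $V$. The following statement needs no hypothesis on $G$.

\begin{Theorem}\label{thm-semidirect}
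For every group $G$ there are classes $b[d]\in H^{2d}(\hG,\Gamma^dV)$, $d\ge1$, such that $b[1]$ restricts to $\tau$ on $G_1$, and $\Delta_{i,j\,*}\,b[i+j]=b[i]\cup b[j]$ for all $i,j\ge1$.
\end{Theorem}

\begin{proof}[Proof of theorem \ref{thm-main} and corollary \ref{cor-FS}]
By propositions \ref{prop-contraction} and \ref{prop-existence}, the classes $c[d]:=\Phi(b[d])$ form a system of universal classes. If $G^0$ is not a torus, then $G_{\overline{\kk}}$ contains $\mathbb G_a$, so its Frobenius kernel contains $\alpha_p$. The nonvanishing follows from lemma \ref{lm-restriction}(1), and the corollary from lemma \ref{lm-restriction}(2).
\end{proof}

\section{Building an explicit resolution}\label{sec-resolution}

In this section $G$ is any group, and complexes are graded homologically. We build a resolution of the trivial $\hG$-module on which the coalgebra $\Gamma^*V$ coacts by chain maps.

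\subsection{Two Koszul complexes}

Let $\Lambda=\Lambda^*V$, with $V$ in degree $1$ and zero differential. Let
$$K:=\UU\otimes\Lambda\;,$$
with the $\UU$-linear derivation $\partial$ given by $\partial v=\zeta(v)$ for $v\in\Lambda^1$. This is a differential graded algebra, because $\zeta(V)$ is central. It is obtained from the Koszul resolution of $\kk$ over $S(V)$ by the flat extension $S(V)\to\UU$, so the projection $K\to\uu$ is a quasi-isomorphism. Since $\epsilon\circ\zeta=0$, the map $\epsilon\otimes\Id:K\to\Lambda$ is also a morphism of differential graded algebras.

Next, let
$$C:=\Lambda\otimes\Gamma^*V\;,$$
with $\Gamma^mV$ in degree $2m$. Its differential on $\Lambda^i\otimes\Gamma^mV$ is $(-1)^i$ times the composite
$$\Lambda^i\otimes\Gamma^mV\xrightarrow{\Id\otimes\Delta_{1,m-1}}\Lambda^i\otimes V\otimes\Gamma^{m-1}V\to\Lambda^{i+1}\otimes\Gamma^{m-1}V\;.$$
Up to signs, $C$ is the graded dual of the Koszul resolution of $\kk$ over $S(V^*)$. So the projection $C\to\kk$ is a quasi-isomorphism. The complex $C$ is a left differential graded module over $\Lambda$, hence over $K$.

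The maps $\Id\otimes\Delta_{m-d,d}$ (taken to be zero for $m<d$) define a map
$$\delta_d:C\to C\otimes\Gamma^dV\;.$$
Here the last factor $\Gamma^dV$ is placed in degree $0$, so that $\delta_d$ lowers degrees by $2d$. The map $\delta_d$ is $K$-linear. By coassociativity it commutes with the differential, and
\begin{equation}\label{eq-coass}
(\delta_i\otimes\Id)\circ\delta_j=(\Id\otimes\Delta_{i,j})\circ\delta_{i+j}\;.
\end{equation}
All these constructions are $G$-equivariant.

\subsection{The resolution}

Let $X$ be the two-sided normalized bar construction
$$X:=B(\uu,K,C)=\bigoplus_{n\ge0}\uu\otimes(sK_+)^{\otimes n}\otimes C\;,$$
where $s$ raises degrees by one. We let $G$ act diagonally on $X$, and $\uu$ act by left multiplication on the first factor. Both actions commute with the differential, and the map $\uu\otimes X\to X$ is $G$-equivariant. So $X$ is a complex of $\hG$-modules.

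\begin{Proposition}\label{prop-resolution}
The augmentation $\epsilon:X\to\kk$ is a quasi-isomorphism of complexes of $\hG$-modules. The maps $\delta_d$ induce $\hG$-equivariant chain maps $\delta_d:X\to X\otimes\Gamma^dV$ of degree $-2d$, which satisfy \eqref{eq-coass}.
\end{Proposition}
\begin{proof}
The projections $K\to\uu$ and $C\to\kk$ induce a chain map from $X$ to the bar resolution $B(\uu,\uu,\kk)$ of $\kk$. Filter both sides by the number $n$ of middle factors. These filtrations are finite in each degree, and on the graded pieces our map is a tensor product of quasi-isomorphisms over a field. This proves the first assertion. For the second, apply $\delta_d$ to the last factor of $X$. The result is a chain map, since the bar construction is functorial in the differential graded $K$-module $C$.
\end{proof}

\begin{Remark}
If $G$ has a contracting module, then $\Phi(X)$ is a resolution of $\kk$ by $G$-modules, with equivariant operators $\Phi(\delta_d)$ satisfying \eqref{eq-coass}. So the relations in theorem \ref{thm-main} come from identities between chain maps.
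\end{Remark}

\section{Proof of theorem \ref{thm-semidirect}}\label{sec-proof}

\subsubsection*{Step 1: definition of the classes}
We view cohomology classes as morphisms in the derived category of $\hG$-modules, where $\epsilon:X\to\kk$ is invertible. We put
$$b[d]:=(\epsilon\otimes\Id)\circ\delta_d\circ\epsilon^{-1}\;\in H^{2d}(\hG,\Gamma^dV)\;.$$

\subsubsection*{Step 2: the relations}
All degrees being even, the cup product $b[i]\cup b[j]$ is the composite $(b[i]\otimes\Id)\circ b[j]$. By \eqref{eq-coass},
$$b[i]\cup b[j]=(\epsilon\otimes\Id\otimes\Id)\circ(\delta_i\otimes\Id)\circ\delta_j\circ\epsilon^{-1}=\Delta_{i,j\,*}\,b[i+j]\;.$$

\subsubsection*{Step 3: restriction to $G_1$}
We compare $X$ with the extension \eqref{eq-tau}. Let $a\in\uu$, let $m,m'\in\UU_+$ and $n\in\UU$, and let $v,v'\in V$. We write $v$ for an element of $\Lambda^1$, and $\gamma(v)$ for the corresponding element of $\Gamma^1V$. We have $X_0=\uu$. The spaces $X_1$ and $X_2$ are spanned by the elements whose differentials are listed here:
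\begin{align*}
X_1:\quad&\partial(a[m])=am\,,&&\partial(a\otimes v)=0\,;\\
X_2:\quad&\partial(a[m|m'])=am[m']-a[mm']\,,&&\partial(a[m]v)=am\otimes v\,,\\
&\partial(a[nv])=-a[n\zeta(v)]-\epsilon(n)\,a\otimes v\,,&&\partial(a\otimes(v\wedge v'))=0\,,\\
&\partial(a\otimes\gamma(v))=a\otimes v\,.
\end{align*}
The cocycle $\theta=(\epsilon\otimes\Id)\circ\delta_1:X_2\to V$, which represents $b[1]$, sends $a\otimes\gamma(v)$ to $\epsilon(a)v$. It vanishes on the other four types of elements.

Define a $\uu$-linear map $f:X_1\to E$ by
$$f(a[m])=a\cdot m\,,\qquad f(a\otimes v)=-\epsilon(a)\zeta(v)\;.$$
Its composite with $E\to\uu$ is $\partial$. In $E$ we have $a\cdot n\zeta(v)=\epsilon(a)\epsilon(n)\zeta(v)$, so the formulas above give $f\circ\partial=-\zeta\circ\theta$ on $X_2$. Thus $(\Id,f,-\theta)$ is a chain map from $X$ to the extension \eqref{eq-tau}, over the identity of $\kk$. It follows that $b[1]$ restricts to $\pm\tau$, the sign depending only on conventions. If necessary we replace each $b[d]$ by $(-1)^db[d]$, which preserves the relations. This proves theorem \ref{thm-semidirect}, and hence theorem \ref{thm-main}.\qed

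\section{Groups which lift modulo $p^2$}\label{sec-lift}

Theorem \ref{thm-small} follows from proposition \ref{prop-witt} and from proposition \ref{prop-small} applied to $M=V$.

\subsection{The Witt vector class}

For $GL_n$, the class below is the Witt vector class of \cite{FS,VdK}, up to sign. We define it as the obstruction to lifting the Frobenius homomorphism, as in \cite{DI}.

\begin{Proposition}\label{prop-witt}
Let $\kk$ be perfect, and let $G$ be the reduction of a smooth affine group scheme $\widetilde G$ over $W_2(\kk)$. Then $\tau$ is the restriction of a class in $H^2(G,V)$.
\end{Proposition}
\begin{proof}
Let $\widetilde G^{(1)}$ be the base change of $\widetilde G$ along the Frobenius automorphism of $W_2(\kk)$. By smoothness, $F:G\to G^{(1)}$ lifts to a morphism of schemes $\phi:\widetilde G\to\widetilde G^{(1)}$, and we may assume $\phi(1)=1$. Then
\begin{equation}\label{eq-xi}
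\phi(g)\phi(h)=\big(1+p\,\xi(g,h)\big)\,\phi(gh)
\end{equation}
for a unique morphism $\xi$ from $G\times G$ to $\mathrm{Lie}(G^{(1)})=V$. Here $1+p\xi$ is the point at which a function $f$ takes the value $f(1)+p\,\xi(f)$. By associativity, $\xi$ is a normalized $2$-cocycle. Its restriction to $G_1$ is a bilinear map $\uu\times\uu\to V$, still denoted by $\xi$. We show that it represents $\pm\tau$, which suffices.

Let $\widetilde\UU$ be the enveloping algebra of $\mathrm{Lie}(\widetilde G)$. Its elements define distributions on $\widetilde G$. If $\tilde a\in\widetilde\UU_+$ lifts $a\in\UU_+$, then $\phi_*\tilde a$ vanishes modulo $p$, because $F$ is trivial on $G_1$. So $\phi_*\tilde a=p\,\psi(a)$, where $\psi$ is a linear map from $\UU_+$ to the dual of $\kk[G^{(1)}]$.

Evaluate a function on both sides of \eqref{eq-xi}, and apply $\tilde a\otimes\tilde b$ with $\tilde a,\tilde b\in\widetilde\UU_+$. The left side gives the convolution of $\phi_*\tilde a$ and $\phi_*\tilde b$, which is zero since $p^2=0$. As $F(gh)=1$ on $G_1\times G_1$, the right side gives $p\,\psi(ab)+p\,\xi(a,b)$. Hence
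\begin{equation}\label{eq-psi}
\psi(ab)=-\xi(a,b)\qquad\text{for }a,b\in\UU_+\;.
\end{equation}
If $x\in\g$, then $\psi(x)$ is a tangent vector, so it lies in $V$. Now $\UU_+=\g+\UU_+^2$, and $\xi(a,b)=0$ for $a\in I$. By \eqref{eq-psi}, $\psi$ therefore induces a linear map $E\to V$.

We claim that $\psi\circ\zeta=-\Id$. Let $x\in\g$, and let $\tilde x,\tilde x'\in\mathrm{Lie}(\widetilde G)$ lift $x$ and $x^{[p]}$. The distribution $\tilde x^p-\tilde x'$ is zero modulo $p$, so its value on a function depends only on the reduction of that function. Let $f$ be a function on $\widetilde G$ with $f(1)=0$. Since $\phi^*f^{(1)}\equiv f^p$ modulo $p$, the Leibniz rule gives
$$(\tilde x^p-\tilde x')(\phi^*f^{(1)})=(\tilde x^p-\tilde x')(f^p)=p!\,\tilde x(f)^p\;.$$
The claim follows, as $(p-1)!\equiv-1$ modulo $p$.

Let $\sigma:\uu_+\to E$ be the linear section with image $\ker\psi$. Comparing the bar resolution with \eqref{eq-tau}, we see that $\pm\tau$ is represented by the cocycle $(a,b)\mapsto\zeta^{-1}(a\cdot\sigma(b)-\sigma(ab))$ on $\uu_+\times\uu_+$. By the claim and \eqref{eq-psi}, its value is $-\psi(a\cdot\sigma(b))=\xi(a,b)$.
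\end{proof}

\subsection{Modules of small dimension}

\begin{Proposition}\label{prop-small}
Let $G$ be any group, let $M$ be a finite-dimensional $G$-module, and let $\xi\in H^2(G,M)$. There are classes $c[d]\in H^{2d}(G,\Gamma^dM)$ for $1\le d<p$, with $c[1]=\xi$ and $\Delta_{i,j\,*}\,c[i+j]=c[i]\cup c[j]$ for $i+j<p$. If $\dim M<p$, such classes exist for all $d\ge1$, and the relations hold for all $i,j$.
\end{Proposition}
\begin{proof}
We use cohomological degrees. For a complex $L$ of $G$-modules, let $\mathcal C(L)$ be the total Hochschild complex \cite[I.4.14]{Jantzen}. It has an associative cup product $\mathcal C(L)\otimes\mathcal C(L')\to\mathcal C(L\otimes L')$. Place $\Lambda^iM$ in degree $-i$ and weight $i$. The Hochschild cochains with values in $\Lambda^*M$ form a cosimplicial graded algebra under pointwise multiplication. Its Alexander--Whitney product is the cup product of the differential graded algebra $\mathcal C(\Lambda^*M)$.

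Let $P^\bullet$ be the cosimplicial vector space whose normalized complex is $\kk$ in degree $2$. By the Dold--Kan correspondence, a normalized cocycle representing $\xi$ gives a cosimplicial map from $P^\bullet$ to the cochains with values in $M$. These cochains have pointwise square zero in $\Lambda^*M$. So we get a morphism of cosimplicial algebras defined on $\Lambda^*(P^\bullet)$, and a weight-preserving morphism of differential graded algebras
$$\mathcal A:=\mathrm{Tot}\,\Lambda^*(P^\bullet)\to\mathcal C(\Lambda^*M)\;.$$
For $2\le i<p$, the weight $i$ part of $\mathcal A$ is acyclic. Indeed, $\Lambda^i(P^\bullet)$ is the summand of $(P^\bullet)^{\otimes i}$ on which $\mathfrak S_i$ acts by the sign. By the Eilenberg--Zilber theorem, the cohomology of $(P^\bullet)^{\otimes i}$ is $\kk$ in degree $2i$, with trivial action.

Let $\omega_1\in\mathcal A$ be the canonical cocycle of weight $1$. It has total degree $1$. We choose inductively, for $2\le i<p$, elements $\omega_i$ of weight $i$ and total degree $1$ with
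$$\partial\omega_i=-\sum_{0<j<i}\omega_j\,\omega_{i-j}\;.$$
This is possible because the right side is a cocycle, by the previous equations. Let $\omega$ be the image of $\sum_{i<p}\omega_i$ in $\mathcal C(\Lambda^*M)$. The equation
\begin{equation}\label{eq-MC}
\partial\omega+\omega^2=0
\end{equation}
holds in weights less than $p$. If $\dim M<p$ there are no other weights. We assume this from now on; in general one reads the rest of the proof in weights less than $p$.

Let $\overline B=\bigoplus_m(s\Lambda^{>0}M)^{\otimes m}$ be the reduced bar construction, where $s$ lowers cohomological degrees by one. It is a differential graded coalgebra under deconcatenation. Let $\overline B_d$ be its part of weight $d$. The inclusion of $\Gamma^dM$ into $(sM)^{\otimes d}$, in degree $-2d$, is a quasi-isomorphism onto $\overline B_d$, see for example \cite[section 3.3]{T1}. These inclusions form a morphism of coalgebras.

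Put $\eta=\pm s\omega$, an element of total degree $0$ of $\mathcal C(s\Lambda^{>0}M)$. For the appropriate sign, \eqref{eq-MC} says that the Hochschild differential of $\eta$ cancels the bar differential of $\eta\cup\eta$. By the Leibniz rule, the Hochschild differential of $\eta^{\cup m}$ then cancels the bar differential of $\eta^{\cup(m+1)}$. So the weight $d$ component $z[d]$ of $\sum_m\eta^{\cup m}$ is a cocycle. It defines a class
$$c[d]\in H^0(\mathcal C(\overline B_d))=H^{2d}(G,\Gamma^dM)\;.$$
The component $\overline B_{i+j}\to\overline B_i\otimes\overline B_j$ of the deconcatenation sends $z[i+j]$ to $z[i]\cup z[j]$, which gives the relations. Finally $c[1]=\pm\xi$, and we correct the sign as in section \ref{sec-proof}.
\end{proof}

\subsection{Proof of theorem \ref{thm-counter}}

Now $\kk$ is algebraically closed. As in \cite{SFB}, we test classes on infinitesimal one-parameter subgroups. Let $D=\alpha_p\times\alpha_{p^2}$, with coordinates $(b,t)$. For $s,a\in\kk$, consider the homomorphism
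$$\iota_{s,a}:\alpha_{p^2}\to D\,,\qquad t\mapsto(at^p,st)\;.$$

\begin{Lemma}\label{lm-theta}
Let $M$ be a trivial $D$-module, let $n>0$, and let $e\in H^n(D,M)$. Then $\Theta(s,a):=\iota_{s,a}^*e$ is a polynomial function of $(s,a)$, of degree at most $n(p-1)$ in $a$. We have $\Theta(0,0)=0$. If $e$ restricts nontrivially to the first factor $\alpha_p$, then $\Theta(0,1)\ne0$.
\end{Lemma}
\begin{proof}
A cocycle representing $e$ lies in $M\otimes\kk[D]^{\otimes n}$, so it has degree less than $p$ in each of the $n$ coordinates $b$. This gives the first assertion. The map $\iota_{0,0}$ is trivial, and $\iota_{0,1}$ is the Frobenius map of $\alpha_{p^2}$ onto the first factor. On group algebras, this Frobenius map is the projection $\kk[u_0,u_1]/(u_0^p,u_1^p)\to\kk[u_1]/(u_1^p)$. It has a section as a map of augmented algebras, so it induces an injection in cohomology.
\end{proof}

\begin{Lemma}\label{lm-vanishing}
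Let $q=p^3$. Let $G$ be a group containing $D$, with points $g_a\in G(\kk)$, $a\in\mathbb F_q$, such that $g_a^{-1}(b,t)g_a=(b+at^p,t)$ on $D$. Let $M$ be a $G$-module on which $D$ and the $g_a$ act trivially. If $0<n\le2p$, every class in $H^n(G,M)$ restricts to zero on the first factor of $D$.
\end{Lemma}
\begin{proof}
Define $\Theta$ from the restriction of the class to $D$. Inner automorphisms act trivially on $H^*(G,M)$, and $g_a$ acts trivially on $M$. So $\Theta(s,as^p)=\Theta(s,0)$ for all $a\in\mathbb F_q$. Since $q>2p(p-1)$, the polynomial $\Theta(s,-)$ is constant for each $s\ne0$. It is then constant for $s=0$ as well. Thus $\Theta(0,1)=\Theta(0,0)=0$, and lemma \ref{lm-theta} concludes the proof.
\end{proof}

\subsubsection*{Proof of (1)}
Let $R$ be the module of polynomials in $z$ of degree at most $p$, viewed as a vector group over $\mathbb Z$. Let $J=R\rtimes\mathbb G_a$, where $t\in\mathbb G_a$ acts by $f(z)\mapsto f(z+t)$. This is a smooth affine group scheme over $\mathbb Z$, with connected fibres of dimension $p+2$. We embed $D$ in $J_\kk$ by viewing $b$ as a constant polynomial. For $g_a=(az^p,0)$, we have in characteristic $p$
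$$g_a^{-1}(f,t)\,g_a=(f+at^p,t)\;.$$
In particular $g_a$ acts trivially on the Lie algebra.

Take $G=J_\kk$. The group $D$ lies in the second Frobenius kernel of $G$, so it acts trivially on $\g^{(2)}$. By lemma \ref{lm-vanishing}, every class in $H^{2p}(G,\g^{(2)})$ vanishes on the first factor $\alpha_p$ of $D$. But by lemma \ref{lm-restriction}(2), a lift of $c[1]^{\cup p}$ would give a class $e_2$ restricting to $y^p\otimes x^{(2)}\ne0$. So there is no such lift.

To lower the dimension, let $J^-\subset J$ be the normal subgroup scheme defined over $\mathbb Z$ by $\deg f<p$. The finite additive group $W_2(\mathbb F_q)$ acts on $J^-_{W_2(\kk)}$, an element $a$ acting by conjugation by $(az^p,0)$. The semidirect product of $J^-_{W_2(\kk)}$ with this constant group is smooth and affine over $W_2(\kk)$, of relative dimension $p+1$. Its reduction $G$ contains $D$ and points $g_a$, $a\in\mathbb F_q$, which act on $D$ and on $\g$ as above. The same argument applies to it.

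\subsubsection*{Proof of (2)}
Let $G\subset J_\kk$ be the three-dimensional subgroup of pairs $(az^p+b,t)$. It contains $D$ and the $g_a$. Its Frobenius kernel is commutative, so it acts trivially on $\g$. The Frobenius map sends $D$ into the Frobenius kernel of $G^{(1)}$, so $D$ acts trivially on $\g^{(1)}$. By lemma \ref{lm-vanishing}, every class in $H^2(G,\g^{(1)})$ vanishes on $\alpha_p$, whereas $\tau$ does not.

\subsubsection*{Proof of (3)}
We identify the $p$-th symmetric power with $R_\kk$, so that a root subgroup $\mathbb G_a\subset SL_2$ acts by translation of $z$. Let $A=d/dz$, and let $A'$ be the endomorphism which sends $z^p$ to $1$ and the other monomials to $0$. We have $A^p=AA'=A'A=A'^2=0$. Hence
$$(b,t)\mapsto(1+bA')\sum_{i<p}t^iA^i/i!$$
is a homomorphism $D\to GL(R_\kk)$. Its composite with $\iota_{1,1}$ is the action of $\alpha_{p^2}\subset\mathbb G_a\subset SL_2$.

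Let $\nu$ be the linear form on $\gl(R_\kk)$ which sends an endomorphism $T$ to the constant term of $T(z^p)$. Let $e_2$ be the class obtained from $c[p]$ in lemma \ref{lm-restriction}. As $D$ acts trivially on $\gl(R_\kk)^{(2)}$, we may apply $\nu^{(2)}$ to the pullback of $e_2$ to $D$. We get a class in $H^{2p}(D,\kk)$, which restricts to $y^p$ on the first factor since $\nu(A')=1$. The associated function $\Theta$ therefore satisfies $\Theta(0,1)\ne0$.

For $s\ne0$, let $h_s$ fix $z^p$ and multiply $z^i$ by $s^i$ for $i<p$. We have $h_s^{-1}Ah_s=sA$, and conjugation by $h_s$ fixes $A'$ and $\nu$. So $\Theta(s,1)=\Theta(1,1)$ for all $s\ne0$, hence for $s=0$. Thus $\Theta(1,1)\neq0$.

On the other hand, $\nu$ vanishes on the image of $\mathfrak{sl}_2$, whose elements lower the degree of a monomial by at most one. If the pullback of $c[p]$ to $SL_2$ came from $\Gamma^p(\mathfrak{sl}_2^{(1)})$, then that of $e_2$ would come from $\mathfrak{sl}_2^{(2)}$, and $\Theta(1,1)$ would be zero. This contradiction completes the proof of theorem \ref{thm-counter}.\qed

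\end{document}
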